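\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\bK}{\mathbb K}
\newcommand{\bM}{\mathbb M}
\newcommand{\g}{\boldsymbol g}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\II}{\mathrm{II}}

\title{Exact semiclassical propagators characterize\\ compact Lie groups with bi-invariant metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
On a compact Lie group with a bi-invariant metric, the semiclassical approximation of the Feynman path integral solves the Schr\"odinger equation exactly. We prove the converse: a closed Riemannian manifold with finite fundamental group has this property only if its universal cover is such a group. No symmetry, curvature or analyticity assumption is made. This answers a question of Dowker from 1970 for these manifolds. The proof combines differential invariants of the geodesic flow, the geometry of Dupin submanifolds and the Berger--Simons holonomy theorem.
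\end{abstract}

\tableofcontents

\section{Introduction}

Feynman's path integral represents a quantum propagator as a superposition of the phases $e^{iS/\hbar}$ of all paths, and the method of stationary phase singles out the classical ones. Consider a free particle on a $d$-dimensional Riemannian manifold $(M,\g)$. The short geodesic between two nearby points contributes the Van Vleck kernel \cite{DeW}
\begin{equation}\label{VV}
\mathcal K_t(x,y)=(2\pi i\hbar t)^{-d/2}\,u(x,y)\,
e^{\frac{i}{2\hbar t}\operatorname{dist}(x,y)^2},
\qquad u(x,\exp_xv):=\theta(v)^{-1/2},
\end{equation}
where $\theta(v)$ is the Jacobian of $\exp_x$ at $v$. The eikonal and transport equations give
\[
\Big(i\hbar\,\partial_t+\frac{\hbar^2}{2}\Delta_y\Big)\mathcal K_t
=\frac{\hbar^2}{2}\,\frac{\Delta_yu}{u}\,\mathcal K_t .
\]
Hence $\mathcal K_t$ solves the Schr\"odinger equation with Hamiltonian $-\frac{\hbar^2}{2}(\Delta-W)$ precisely when
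\begin{equation}\label{exact}
\Delta_yu(x,y)=W(y)\,u(x,y)\qquad\text{near the diagonal of }M\times M .
\end{equation}
We call $M$ \textbf{exact} if \eqref{exact} holds for some smooth function $W$. We leave $W$ free because different discretizations of the path integral add different multiples of the scalar curvature $R$ to the Hamiltonian \cite{DeW,AnDri,DMM}.

Schulman \cite{Sch} found that the sum over classical paths is exact on $SU(2)$, and Dowker \cite{Dow1,Dow2} extended this to compact Lie groups with bi-invariant metrics; see \cite{Cam} for a survey. The title of \cite{Dow1} poses the general problem: \emph{When is the `sum over classical paths' exact?} Besides compact groups, the standard Riemannian examples are flat spaces, the noncompact duals of compact groups, and their local products.

Groups also have a special place in the rigorous theory. Drago, Mazzucchi and Moretti \cite{DMM} constructed the Feynman map of Elworthy and Truman \cite{ET} on compact Lie groups, as a limit of powers of a single oscillatory integral over the Lie algebra. They compare two densities for this integral, $1$ and $\theta$. The kernel \eqref{VV} corresponds to the intermediate density $\theta^{1/2}$, and exactness says that with this choice one time step already solves the equation. On a general compact manifold, steps based on \eqref{VV} recover the propagator in the limit of infinitely many slices \cite{Fuk}. It is natural to ask whether groups are merely convenient, or whether they are the only compact spaces on which no limit is needed.

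Among symmetric spaces this can be decided by a computation with roots. The closest result we know concerns geometric quantization. For compact groups, quantization with half-forms does not depend on the choice of polarization in a natural family \cite{Hall,LS}, and Sz\H{o}ke \cite{Szo} proved that this characterizes groups among compact irreducible simply connected symmetric spaces. We know of no earlier classification of exact manifolds in arbitrary dimension without a symmetry assumption. Our main result is the following.

\medskip
\noindent\textbf{Theorem}: \textit{Let $(M,\g)$ be a closed connected smooth Riemannian manifold with finite fundamental group. Then $M$ is exact if and only if its universal cover is isometric to a compact Lie group with a bi-invariant metric. In this case $W$ is the constant $R/6$.}
\medskip

This is Theorem \ref{main} below. Corollary \ref{cor} restates it in terms of the heat kernel and extends it to all closed manifolds with nonnegative Ricci curvature. It may be compared with Szab\'o's solution of the Lichnerowicz conjecture \cite{Sza}, which classifies the closed manifolds with finite fundamental group on which $u$ is a function of the distance.

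The proof starts from the observation that \eqref{exact} is an \emph{algebraic} condition on the jets of the geodesic flow. It therefore holds for all transformations that preserve the differential invariants of the flow. These form the Galois groupoid of Malgrange \cite{Mal} and Umemura \cite{Ume}; we borrow this idea and prove directly the few properties that we need. We obtain first integrals whose restrictions to each tangent space satisfy a Euclidean version of \eqref{exact}, and this forces them to be support functions of Dupin submanifolds. A link between distortion-free waves and Dupin cyclides in $\bR^3$ goes back to Friedlander \cite{Fri}. We then show that one of these first integrals is invariant under parallel transport, so that the Berger--Simons theorem applies.

Section \ref{s2} collects the first consequences of exactness and produces a special closed geodesic. Section \ref{s3} constructs the first integrals, and Section \ref{s4} studies the Euclidean problem. The theorem is proved in Section \ref{s5}. Two auxiliary proofs are given in Appendix \ref{app}.

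\section{Some notions and results of Riemannian geometry}\label{s2}

From now on $M$ is closed and connected, and $TM$ is identified with $T^*M$. Its points are written $z=(x,\xi)$. We denote by $H=|\xi|^2/2$ the energy, by $X$ the geodesic vector field, by $\phi_t$ its flow and by $\alpha$ the Liouville form. Let $V_i$ and $D_i$ be the vertical and horizontal covariant derivatives. They satisfy $[V_i,D_j]=0$ and $X=\xi^iD_i$. The Hamiltonian vector field of a function $I$ is
\[
X_I=\langle VI,D\rangle-\langle DI,V\rangle .
\]
For functions on $TM$, $\Hess$ always means the Hessian along the fibres. ``Analytic'' means real analytic, and ``generic'' means outside a proper analytic subset.

\begin{definition}
Let $g(x,\xi)=(y,\eta)$ be a local diffeomorphism of $TM$, and let $\Theta_g$ be the Jacobian of $\xi\mapsto y$ with respect to the Riemannian volumes. We call $g$ \textbf{exact} if, for every $x$ and wherever $\Theta_g\ne0$, the function $|\Theta_g|^{-1/2}$ is annihilated by $\Delta-W$ when expressed in terms of $y$.
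\end{definition}

After clearing denominators, this is a polynomial equation in the $3$-jet of $g$. Since $\Theta_{\phi_t}=t^d\theta(t\xi)$, equation \eqref{exact} says that $\phi_t$ is exact for small $t\xi$.

\begin{proposition}\label{basic}
\begin{itemize}
\item[(a)] If $M$ is exact, then $W=R/6$, the metric is analytic in harmonic coordinates, and $\phi_t$ is exact for every $t$. If $d=3$, the curvature is constant.
\item[(b)] A Riemannian product is exact if and only if its factors are.
\item[(c)] An irreducible simply connected symmetric space of compact type is exact if and only if it is a Lie group with a bi-invariant metric.
\end{itemize}
\end{proposition}
\begin{proof}
See Appendix \ref{app}.
\end{proof}

For the rest of this section, and throughout Section \ref{s3}, $M$ is exact.

\begin{proposition}\label{even}
Every conjugate point of $M$ has even multiplicity.
\end{proposition}
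\begin{proof}
Fix $x$. In normal coordinates $u^2\,d\mathrm{vol}=dv$. The operator $\mathcal L=u^{-2}\operatorname{div}(u^2\nabla\,\cdot\,)$ is therefore symmetric for $dv$, and by the Gauss lemma it acts on radial functions as the Euclidean Laplacian. By \eqref{exact}, $\mathcal L(\psi/u)=(\Delta\psi-W\psi)/u$. Hence, for a real eigenfunction $\psi$ of $\Delta-W$, the mean
\[
m(t)=\int_{|\omega|=1}\theta(t\omega)^{1/2}\,\psi(\exp_xt\omega)\,d\omega
\]
is a regular solution of a Bessel equation near $t=0$. It thus extends to an entire function that is real on $\bR$.

The order of a real zero of $t\mapsto\theta(t\omega)$ equals the multiplicity of the conjugate point. By the Morse index theorem, the total multiplicity near that zero does not change when $\omega$ is perturbed. By Rouch\'e's theorem and compactness, $\theta(t\omega)$ has only real zeros in a complex neighbourhood of any interval $[0,T]$, uniformly in $\omega$. We can therefore continue the integral just above the real axis. The boundary value of $\theta^{1/2}$ is $(-i)^{\operatorname{ind}}|\theta|^{1/2}$, where $\operatorname{ind}$ is the Morse index. Put $\varepsilon=\operatorname{Im}(-i)^{\operatorname{ind}}$. Taking imaginary parts gives
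\[
\int_{T_xM}\chi(|v|)\,\varepsilon(v)\,|\theta(v)|^{1/2}\,\psi(\exp_xv)\,dv=0
\qquad\text{for all }\chi\in C_c(\bR).
\]
By density this holds for all continuous $\psi$. So $\sum_{\exp_xv=y}\chi(|v|)\varepsilon(v)|\theta(v)|^{-1/2}=0$ for almost every $y$ and all $\chi$. The lengths of different geodesics from $x$ to $y$ have different gradients in $y$, so they are distinct for almost every $y$. Thus $\varepsilon=0$ almost everywhere. All indices of nondegenerate geodesics are even, and so are their jumps.
\end{proof}

Consequently, whenever $x$ and $y$ are not conjugate, the energy is a perfect Morse function on the space of paths from $x$ to $y$. In other words, every point of $M$ is \emph{taut}. Terng and Thorbergsson proved that the energy is then a Morse--Bott function for \emph{all} $x$ and $y$ (\cite{TT}; see also \cite[Thm.~A]{Wie}). We use this in an argument modelled on Klingenberg's lemma.

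\begin{proposition}\label{closed}
If $M$ has conjugate points, there is a fixed point $z_0=(x_0,\xi_0)$ of $\phi_1$, with $\xi_0\neq0$, such that $\Theta_{\phi_m}(z_0)=0$ for all integers $m\ge1$.
\end{proposition}
\begin{proof}
Let $v_0\in T_xM$ be a conjugate vector of minimal length in $TM$, and put $y=\exp_xv_0$. The component $C$ of $\exp_x^{-1}(y)$ through $v_0$ is a compact nondegenerate critical manifold of positive dimension. The map $v\mapsto\hat v=(-v,\phi_1v)$ embeds $C$ as a submanifold $\hat C$ of a sphere centred at the origin of $T_xM\oplus T_yM$. We claim that $\hat C$ is totally geodesic in this sphere.

Move the endpoints $(x,y)$ by $\epsilon w$ and apply the Lyapunov--Schmidt reduction to the energy near $C$. By the first variation formula, the reduced function on $C$ is
\[
\tfrac12|v_0|^2+\epsilon\langle w,\hat v\rangle+O(\epsilon^2).
\]
Each of its critical points gives a geodesic with the same energy and at least the same index. Suppose that $\langle\II,\nu\rangle\ne0$ for a normal vector $\nu\perp\hat v$ to $\hat C$ at $\hat v$, and take $w=\pm\nu-\delta\hat v$. Then $\hat v$ is a critical point of $\langle w,\cdot\rangle$ with Hessian $\pm\langle\II,\nu\rangle+\delta$. For a suitable sign and small $\delta>0$, it is nondegenerate, has positive index and has a negative critical value. We obtain a geodesic of positive index that is shorter than $v_0$, a contradiction.

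Thus $\hat C$ is a great sphere, so $\hat C=-\hat C$. This means that $\phi_1(-v)=-\phi_1(v)$ on $C$. By reversibility, $\phi_2(v)=\phi_1(-\phi_1(-v))=v$. Hence every $\phi_m$ fixes the submanifold $2C\subset T_xM$ pointwise, and we take $z_0=(x,2v_0)$.
\end{proof}

\section{First integrals of an exact manifold}\label{s3}

\subsection{Differential invariants of the geodesic flow}

A \emph{frame} is the infinite jet at $0$ of a local diffeomorphism $\zeta\colon\bR^{2d}\to TM$. Consider the ring of functions of $(\zeta,t)$, $t\in\bR$, generated by $t$ and by the derivatives $\partial^\gamma(h\circ\zeta)(0)$, where $h$ is analytic on all of $TM$. It is an integral domain. Let $\bK$ be its field of fractions, and let $\bM\subset\bK$ be the subfield generated by the functions $h$ themselves. Since $TM$ embeds analytically in a Euclidean space, $\bK$ is generated over $\bM$ by $t$ and countably many algebraically independent jet coordinates $\zeta^i_\gamma$, $|\gamma|\ge1$.

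A pair $(Y,\tau)$, consisting of a local vector field on $TM$ and a real number, acts on this ring as the derivation given by $h\mapsto Yh$ and $t\mapsto\tau$. Let $\bK^X$ be the subfield of $\bK$ annihilated by $(X,1)$. It is stable under the total derivatives $\partial^\gamma$, reparametrizations of $\zeta$, and translations of $t$.

\begin{definition}
The pair $(Y,\tau)$ is \textbf{admissible} if $Q\cdot YP=P\cdot YQ$ whenever $P/Q\in\bK^X$. A function $I$, homogeneous of degree one in $\xi$, is \textbf{admissible} if $(X_I,0)$ is.
\end{definition}

These conditions form a linear system of differential equations with globally analytic coefficients. They make sense for formal power series as well as for local analytic functions. Admissible functions form a real vector space, and admissibility persists under analytic continuation.

\begin{proposition}\label{adm}
\begin{itemize}
\item[(a)] The admissible pairs are the pairs $(\tau X+X_I,\tau)$ with $I$ admissible.
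\item[(b)] If $I$ is admissible, then $X_I$ annihilates every analytic first integral of $X$ that is defined on all of $TM$. In particular $XI=0$.
\item[(c)] If $I$ is admissible and analytic, then $\exp(tX+aX_I)$ is exact for small $t$ and $a$.
\end{itemize}
\end{proposition}
\begin{proof}
Since $\mathcal L_X\alpha=dH$, the field $\bK^X$ contains $H$ and the components of $\zeta^*(\alpha-t\,dH)$. So if $(Y,\tau)$ is admissible, $Y-\tau X$ preserves $\alpha$. It is then the Hamiltonian field of a function homogeneous of degree one, which proves (a). Part (b) holds because global first integrals lie in $\bK^X$.

For (c), write the jet of a map $g$ as $\zeta'\circ\zeta^{-1}$, where $\zeta'=g\circ\zeta$. The exactness equation becomes a finite sum
\[
\sum_ia_i(\zeta)\,b_i(\zeta')=0,\qquad a_i,b_i\in\bK .
\]
Write $b_i=\sum_jc_{ij}\beta_j$, with $c_{ij}\in\bK^X$ and with the $\beta_j$ linearly independent over $\bK^X$. Every $\phi_s$ is exact. Differentiating at $s=0$ gives $\sum_j(\sum_ia_ic_{ij})X^k\beta_j=0$ for all $k$. The Wronskian of the $\beta_j$ is not zero, so $\sum_ia_ic_{ij}=0$ for every $j$. The equation therefore holds for every $g$ that preserves the $c_{ij}$, and in particular for the flow of an admissible pair.
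\end{proof}

Our constructions will produce formal solutions. The next lemma converts them into analytic ones.

\begin{lemma}\label{transfer}
Let $\hat I$ be a real formal power series at a point of a connected coordinate patch $U$. Consider differential polynomials with coefficients analytic on $U$, and let $G$ be one with $G(\hat I)\ne0$. Then there is an analytic function $I$ on an open subset of $U$ with $G(I)\ne0$ that is annihilated by every differential polynomial annihilating $\hat I$.
\end{lemma}
\begin{proof}
See Appendix \ref{app}.
\end{proof}

The Taylor series of a diffeomorphism $g$ at a fixed point has a Jordan decomposition $g=g_s\circ\exp Y$. It is defined compatibly on the jets of each order, and $Y$ is a formal vector field with nilpotent linear part.

\begin{lemma}\label{jordan}
Suppose that $g$ is an analytic germ fixing $z_0$, and that $(\zeta,t)\mapsto(g\circ\zeta,t+\tau)$ preserves the elements of $\bK^X$. Then $(Y,\tau)$ is admissible. Moreover, every polynomial condition on a finite jet at $z_0$ that holds for all $g^m$, $m\ge1$, also holds for all $\exp(sY)$, $s\in\bR$.
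\end{lemma}
\begin{proof}
The Zariski closure of the semigroup $\{(j^Ng^m,m\tau)\}_{m\geq1}$ is an algebraic subgroup of the product of the jet group with $\bR$. It contains the unipotent part of $(j^Ng,\tau)$, and hence the one-parameter group $(j^N\exp(sY),s\tau)$. This proves the second assertion. For $P/Q\in\bK^X$, apply it to each Taylor coefficient at $z_0$ of the identity
\[
P(g^m\zeta,t+m\tau)\,Q(\zeta,t)=P(\zeta,t)\,Q(g^m\zeta,t+m\tau),
\]
and differentiate at $s=0$.
\end{proof}

\subsection{Existence of admissible functions}

\begin{proposition}\label{double}
If $M$ has conjugate points, there is an analytic admissible function whose Hessian has a nonzero multiple eigenvalue throughout an open subset of $TM$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{jordan} to $g=\phi_1$ at the point $z_0$ of Proposition \ref{closed}. We get $Y=X-X_I$ with $I$ formal and admissible. Put $B=\Hess I$.

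Let $\mathcal O$ be the ring of formal series at $z_0$, with maximal ideal $\mathfrak m$. For a $d\times d$ matrix over $\mathcal O$, let $\mathfrak d$ be the ideal of its minors of order $d-1$. The condition $\dim\mathcal O/\mathfrak d\ge2d-1$ is equivalent to
\[
\dim_\bR\mathcal O/(\mathfrak d+\mathfrak m^N)\ \ge\ \binom{N+2d-2}{2d-1}\qquad\text{for all }N,
\]
and each of these inequalities is a Zariski closed condition on a finite jet of the matrix.

The matrix $\partial y/\partial\xi$ of $\phi_m$ satisfies this condition. Indeed, every ray near $z_0$ contains a zero of $\Theta_{\phi_m}$ near $z_0$, and the corank there is at least two by Proposition \ref{even}. By Lemma \ref{jordan}, the corresponding matrix of $\exp(sY)$ satisfies it too. This matrix is $s(1-B)+O(s^2)$. Dividing by $s$ and letting $s\to0$, we find that the minors of order $d-1$ of $1-B$ have a common irreducible factor $h\in\mathfrak m$. So $1$ is a multiple eigenvalue of $B$ modulo $h$.

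Suppose that $B$ has no nonzero multiple eigenvalue over the fraction field of $\mathcal O$. Then the discriminant of its nonzero eigenvalues is a nonzero multiple of $h$. This discriminant is homogeneous in $\xi$, so the Euler operator $\mathcal E=\xi^iV_i$ preserves the ideal $(h)$. Now $\det(1-B)=1+c_1+\dots+c_d$ lies in $(h)$, and $\mathcal Ec_j=-jc_j$. Applying $\prod_{j=1}^d(\mathcal E+j)$ gives $d!\in(h)$, a contradiction.

Thus the rank of $B$ exceeds the number of its distinct nonzero eigenvalues, which is the rank of the matrix $(\operatorname{tr}B^{i+j})_{1\le i,j\le d}$. Lemma \ref{transfer} provides an analytic admissible function with the same two ranks.
\end{proof}

\begin{proposition}\label{recurrent}
For every $z=(x,\xi)$ in a dense subset of $TM$ there is a formal admissible function $I$ at $z$ with $VI(z)=\xi$.
\end{proposition}
\begin{proof}
We first show that $t$ is transcendental over the compositum $\bM\bK^X$. Otherwise
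\[
\sum_{j\le k}t^j\sum_ih_{ij}c_{ij}=0,\qquad\sum_ih_{ik}c_{ik}\ne0,
\]
with $h_{ij}$ analytic on $TM$ and $c_{ij}\in\bK^X$. Evaluate this relation along the orbit $(\phi_s\zeta,t+s)$ of a generic pair $(\zeta,t)$ whose base point $z$ is recurrent. The $c_{ij}$ stay constant and the $h_{ij}$ stay bounded, so $\sum_ih_{ik}(\phi_sz)c_{ik}\to0$ as $s\to\infty$. By recurrence this sum vanishes at $s=0$. Recurrent points are dense by Poincar\'e's theorem, so the leading coefficient is zero, a contradiction.

There is therefore a derivation $\delta$ of $\bK$ that vanishes on $\bM\bK^X$ and has $\delta t=1$. Choose $(\zeta,t)$ at which the countably many functions $\delta\zeta^i_\gamma$ are all regular. The base points $z$ of such pairs are dense. The values of these functions define a formal vector field $Y$ vanishing at $z$, such that $(Y,1)$ agrees with $\delta$ at $(\zeta,t)$.

Let $P/Q\in\bK^X$, and write $\hat P=\sum_\gamma\partial^\gamma P\,\epsilon^\gamma/\gamma!$, and similarly $\hat Q$. The coefficients of $\hat P/\hat Q$ lie in $\bK^X$, so $\hat Q\,\delta\hat P=\hat P\,\delta\hat Q$. Hence $Q\cdot YP-P\cdot YQ$ vanishes to infinite order along the frames $\zeta(\,\cdot+\epsilon)$. Since $\bK^X$ is stable under reparametrizations and translations of $t$, the same holds for all frames and all $t$. Thus $(Y,1)$ is admissible. Writing $Y=X-X_I$, the equation $Y(z)=0$ gives $VI(z)=\xi$.
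\end{proof}

\section{The exactness condition in Euclidean space}\label{s4}

\subsection{Curvature spheres}

In this section $q$ is an analytic function, homogeneous of degree one, on an open subset of a Euclidean space, and $B=\Hess q$. We shrink domains without comment, so that the eigenvalues of $B$ have constant multiplicities.

\begin{definition}
Let $\beta$ be a nonzero real polynomial. The pair $(q,\beta)$ is \textbf{flat-exact} if, for every real $t$, the function
\[
A=\big|\beta(\xi)/\det(t+B(\xi))\big|^{1/2}
\]
is harmonic in the variable $v=t\xi+\nabla q(\xi)$ wherever it is finite and nonzero. If $\beta=1$, we say that $q$ is flat-exact.
\end{definition}

\begin{lemma}\label{flatlimit}
If $I$ is analytic and admissible on an exact manifold, then $I(x,\cdot)$ is flat-exact for every $x$.
\end{lemma}
\begin{proof}
In normal coordinates at $x$, the exact map $\exp\epsilon(tX+X_I)$ has $y=\epsilon(t\xi+VI)+O(\epsilon^2)$. Rescale $y$ by $1/\epsilon$ and let $\epsilon\to0$.
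\end{proof}

The passage from the Dupin condition to round leaves in the next lemma is classical \cite{CR}. What matters for us is the restriction (c).

\begin{lemma}\label{dupin}
Let $(q,\beta)$ be flat-exact, and let $r\ne0$ be an eigenvalue of $B$ with multiplicity $m$ and eigenbundle $E$.
\begin{itemize}
\item[(a)] The bundle $E$ is integrable, and $r$ and $\nabla q-r\xi$ are constant on its leaves. Each leaf is an open subset of a round $m$-sphere $\Sigma$.
\item[(b)] There is an affine matrix function $\mathsf S$ on $\Sigma$ that represents $(r-B)^{-1}|_{E^\perp}$ at the points of the leaf.
\item[(c)] We have $m\le2$. Suppose that $\beta$ does not vanish identically on $\Sigma$. If $m=2$, then $\beta\det\mathsf S$ is constant on $\Sigma$. If $m=1$, it is a nonzero multiple of $1+\cos\omega$ for a suitable angular coordinate $\omega$. In both cases, a polynomial function on $\Sigma$ whose square divides $\beta\det\mathsf S$ is constant.
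\end{itemize}
\end{lemma}
\begin{proof}
We have $\partial_v=(t+B)^{-1}\partial_\xi$. As $t\to-r(\xi)$, the most singular term of $\Delta_vA$ is a nonzero multiple of $|\nabla^Er|^2|t+r|^{-m/2-4}$. Hence $r$ is constant along $E$. Put $b=\nabla q-r\xi$. Then
\begin{equation}\label{db}
db+\xi\,dr=(B-r)\,d\xi ,
\end{equation}
so $E=\ker d(r,b)$ is integrable. Since $r$ is homogeneous of degree $-1$, we have $dr\ne0$. Choose coordinates $s_1=r,s_2,\dots$ on the space of leaves.

The function $\psi=q-r|\xi|^2/2-\langle b,\xi\rangle$ satisfies $d\psi=-\frac12|\xi|^2dr-\langle\xi,db\rangle$. It therefore depends only on $s$, and the leaf $s$ satisfies the equations
\[
G_k(\xi,s):=\partial_k\psi+\tfrac12|\xi|^2\,\partial_kr+\langle\xi,\partial_kb\rangle=0 .
\]
The first equation defines a sphere and the others define hyperplanes. By \eqref{db}, their gradients $w_k=\xi\,\partial_kr+\partial_kb$ form a basis of $E^\perp$. This proves (a).

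The equations $G_k=0$ also show that the Gram matrix of the $w_k$ is constant on $\Sigma$. Differentiating $G_k(\xi,s(\xi))=0$ and using \eqref{db} gives
\[
\partial_lG_k=\langle w_k,(r-B)^{-1}w_l\rangle .
\]
The left-hand side is affine in $\xi$, which proves (b).

Fix $t$. The caustic $\{b(s):s_1=-t\}$ is a submanifold of codimension $m+1$, with tangent vectors $w_2,w_3,\dots$ Its normal space is parallel to the affine span of $\Sigma$. A point $\xi$ on the leaf $s=(-t+\epsilon,s')$ is mapped to
\[
v=b(s)+\epsilon\xi=b(-t,s')+\epsilon w_1+O(\epsilon^2),
\]
and the normal component of $w_1$ is the radius vector of $\Sigma$ at $\xi$. Moreover $A=a\,|\epsilon|^{-m/2}(1+O(\epsilon))$, where $a=|\beta\det\mathsf S|^{1/2}$. Blowing up at a point of the caustic, we find that $a(\omega)\rho^{-m/2}$ is harmonic in polar coordinates $(\rho,\omega)$ on an open subset of $\bR^{m+1}$. With $\Sigma$ rescaled to radius one, this reads
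\[
\Delta_\Sigma a=\tfrac14m(m-2)\,a .
\]
Written in terms of $\beta\det\mathsf S$, this is a polynomial identity. It therefore holds on all of $\Sigma$, wherever $a\neq0$. If $m\ge2$, the strong maximum principle at a maximum of $a$ shows that $m=2$ and that $a$ is constant. If $m=1$, then $a$ is a multiple of $|\cos(\omega/2)|$. The last assertion follows because degrees add when trigonometric polynomials are multiplied; for $m=2$ we restrict to great circles.
\end{proof}

\subsection{The gradient image}

Let $F$ be the image of $\nabla q$, and write $p=\nabla q(\xi)$. Then $F$ is a submanifold with $T_pF=\operatorname{im}B$ and normal space $N_p=\ker B$. The fibre of $\nabla q$ over $p$ is an open subset of $N_p$, on which $q(n)=\langle p,n\rangle$.

For $n\in N_p$, let $K_n$ be the symmetric operator $-\langle\II,n\rangle$ on $T_pF$. Then $K_\xi=(B|_{T_pF})^{-1}$. The eigenvalues of $K_\xi$ are $\kappa_j=1/r_j$, with eigenspaces $E_j$. Curves in $\xi$-space tangent to $\operatorname{im}B$ correspond to parallel normal fields along curves in $F$. We call these curves \emph{horizontal}.

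The formula $q(n)=\langle p,n\rangle$ continues $q$ analytically to every point $(p,n)$ of the normal bundle $NF$ at which $K_n$ is invertible. Flat-exactness and admissibility are preserved by this continuation. From now on we work on all of $NF$.

\begin{lemma}\label{blowup}
Let $\g_\epsilon$ be metrics near the zero section of $NF$ that converge smoothly to the Euclidean metric in tubular coordinates, and let $W_\epsilon$ be uniformly bounded functions. Let
\[
y_\epsilon(p,n)=\big(p+o(1),\ \delta_\epsilon(\mathcal V(p,n)+o(1))\big),\qquad\delta_\epsilon\to0,
\]
with smooth convergence and with $\partial_n\mathcal V$ invertible. Suppose that the Jacobian of $\xi\mapsto y_\epsilon$, raised to the power $-1/2$, is annihilated by $\Delta_{\g_\epsilon}-W_\epsilon$. Then, for each $p$, the function $|\det K_n/\det\partial_n\mathcal V|^{1/2}$ is harmonic in $\mathcal V\in N_p$.
\end{lemma}
\begin{proof}
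We have $d\xi=|\det K_n|\,dp\,dn$. Divide the normal coordinate by $\delta_\epsilon$. Then $y_\epsilon$ converges to the local diffeomorphism $(p,\mathcal V)$, and $\delta_\epsilon^2(\Delta_{\g_\epsilon}-W_\epsilon)$ converges to the Laplacian of the normal spaces.
\end{proof}

\begin{lemma}\label{square}
If $q$ is flat-exact, then $\det K_n=\pm b(n)^2$ on $N_p$, where $b$ is a product of distinct irreducible real polynomials, each of which changes sign.
\end{lemma}
\begin{proof}
Lemma \ref{blowup}, applied to $y_\epsilon=p+\epsilon n$, shows that $|\det K_n|^{1/2}$ is harmonic off its zero set. An irreducible factor that changes sign vanishes on a real hypersurface, and harmonicity near that hypersurface forces its exponent to be $2$. So $\det K_n=\pm b^2\beta$, with $b$ as in the statement and with $\beta\ge0$ vanishing only in codimension at least two.

The continuous function $b\sqrt\beta$ is harmonic off the zero set of $\beta$, which is removable. Being homogeneous, it is a harmonic polynomial. If $\deg\beta>0$, it is orthogonal on the unit sphere to the polynomial $b$, which has lower degree. This is impossible because $b^2\sqrt\beta\ge0$.
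\end{proof}

\begin{proposition}\label{reflect}
Let $q$ be flat-exact, and suppose that $B$ has a nonzero multiple eigenvalue. On some open subset of $NF$ there is a function $q^0$, homogeneous of degree one, with the following properties.
\begin{itemize}
\item[(a)] $|\nabla q^0|$ is a positive constant $f$.
\item[(b)] $f^2/q^0$ is a multiple eigenvalue of $\Hess q^0$.
\item[(c)] The domain is foliated by open subsets of affine $3$-spaces $c+\Pi$. On each of them $q^0=\pm f|\xi-c|$, and $q-q^0$ is affine.
\end{itemize}
If $q$ depends analytically on parameters, then so do these data, on an open set of parameters.
\end{proposition}
\begin{proof}
All generic choices below may be made jointly with the parameters. By Lemma \ref{dupin}, the $\kappa_j$ have multiplicity one or two. Let $J$ index those of multiplicity two, and put $\sigma=\prod_{j\in J}\kappa_j$. This is a nonconstant polynomial in $n$, and its square divides $\det K_n$. By Lemma \ref{square}, at a generic real point of the hypersurface $\{\sigma=0\}$ exactly one eigenvalue $\kappa_j$ vanishes. It has $j\in J$, and it vanishes simply.

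For $Y\in E_i$ with $i\ne j$, put $h_j(Y)=\langle\nabla_ee,Y\rangle$, where $e$ is a unit section of $E_j$. All derivatives here are horizontal. The Codazzi equation reads
\begin{equation}\label{codazzi}
Y\kappa_j=(\kappa_j-\kappa_i)\,h_j(Y).
\end{equation}

\emph{Step 1: a multiple of $\sigma$ is constant along horizontal curves.}
Consider a leaf of $E_i$, and remove from the characteristic polynomial of $\mathsf S$ the constant root $1/r_i$. The remaining double roots are $1/(r_i-r_j)$ with $j\in J\setminus\{i\}$. They are the roots of a monic factor whose coefficients are polynomial functions on $\Sigma$, because the coordinate ring of $\Sigma$ is integrally closed. By Lemma \ref{dupin}(c), their product is constant on the leaf. Since $Y\kappa_i=0$, equation \eqref{codazzi} gives
\[
Y\log|\sigma|=\sum_{j\in J\setminus\{i\}}Y\log|\kappa_j-\kappa_i|
=\sum_{j\in J\setminus\{i\}}h_j(Y),\qquad Y\in E_i .
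\]
The eigenprojections of an analytic family of symmetric matrices extend analytically across a generic point of any hypersurface. To see this, split the family into blocks according to its eigenvalues on the hypersurface, remove the scalar part of each block, divide by a power of the defining function, and repeat. Hence the $h_j$ are bounded near generic points of $\{\sigma=0\}$, and the horizontal derivatives of $\sigma$ vanish there.

These derivatives are polynomials in $n$ of the same degree as $\sigma$. By Lemma \ref{square} they are multiples of $\sigma$. Dividing $\sigma$ by its $L^2$ norm on the unit sphere of $N_p$, we may assume that it is constant along horizontal curves.

\emph{Step 2: one eigenvalue is constant along horizontal curves.}
We use the following observation. If a function $\varphi$ is constant along horizontal curves, then $\eta=\nabla\varphi$ is normal to $F$ and parallel along them, and $\Hess\varphi=K_\eta K_n^{-1}$ on $T_pF$. By the symmetry of the Hessian, $K_\eta$ commutes with $K_n$. It acts on each $E_i$ as a scalar $\kappa_i'$, since $K_{n+\epsilon\eta}$ cannot have more distinct eigenvalues than the generic number.

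Take $\varphi=\sigma$. The polynomial $\epsilon\mapsto\sigma(n+\epsilon\eta)$ is constant along horizontal curves, and hence so is $\kappa_j'/\kappa_j$ for each $j\in J$. Equation \eqref{codazzi} also holds for the primed eigenvalues, with the same $h_j$. Therefore
\[
h_j(Y)\,(\kappa_j'\kappa_i-\kappa_j\kappa_i')=0,\qquad Y\in E_i,\ i\ne j .
\]
Near a generic point of $\{\sigma=0\}$, choose the index $j$ for which $\kappa_j$ vanishes at that point. There $\kappa_j'\ne0$ and $\kappa_i\ne0$, so $h_j=0$. Thus $\kappa:=\kappa_j$ is constant along horizontal curves in an open set.

\emph{Step 3: definition of $q^0$.}
Now take $\varphi=\kappa$. Its gradient is $\eta=-\II(e,e)$, for a unit vector $e\in E_j$. Since $K_\eta$ commutes with $K_n$, both $E_j$ and $\eta$ are constant along the line $n+\epsilon\eta$. Hence $\Hess\kappa\cdot\eta=0$, and $|\eta|$ is a constant, which we call $1/f$.

Put $q^0=f^2\kappa$, so that (a) holds. On $E_j$ we have $\Hess q^0=f^2|\eta|^2/\kappa=r_j$, which is (b). Because $h_j=0$, the curvature vector of the leaves of $E_j$ is parallel to $\eta$. Each leaf therefore spans an affine $3$-space parallel to $\Pi=E_j\oplus\bR\eta$. The point $c=\xi-\kappa\nabla q^0$ is constant along $\Pi$, and $|\xi-c|=f|\kappa|$. Finally, $\Hess(q-q^0)$ vanishes on $\Pi$. This proves (c).
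\end{proof}

Recall that a submanifold has \emph{constant principal curvatures} if the eigenvalues of $K_n$ are constant along horizontal curves. We use the following results of Heintze--Olmos--Thorbergsson and Terng \cite{HOT,Ter85,Ter87}; see also \cite{BCO}.
\begin{itemize}
\item A submanifold of a sphere with constant principal curvatures is locally, up to a translation, an open part of a leaf $L$ of an isoparametric foliation of Euclidean space with compact leaves. The leaf $L$ may be focal.
\item Every normal vector of $L$ at $p$ lies in a section $\mathfrak t$ of the foliation through $p$, and $L\cap\mathfrak t$ is an orbit of a finite Coxeter group.
\item The invariant polynomials on $\mathfrak t$ extend to polynomials on the ambient space that are constant on the leaves.
\end{itemize}

\begin{proposition}\label{algebraic}
If $q$ is flat-exact and $|\nabla q|$ is constant, then $q$ satisfies a monic polynomial equation whose coefficients are polynomials in $\xi$.
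\end{proposition}
\begin{proof}
Here $p\in N_p$ and $K_{n+\lambda p}=K_n+\lambda$. As $\lambda$ varies, the leaves of $E_i$ through the normal vectors $n+\lambda p$ are homothetic to one fixed sphere in $F$. On this sphere consider the affine matrix $\mathsf M=(\mathsf S-\kappa_i)/\kappa_i^2$, formed for $\lambda=0$. Its nonzero eigenvalues are $1/(\kappa_k-\kappa_i)$, $k\ne i$.

For the normal vector $n+\lambda p$, the determinant in Lemma \ref{dupin}(c) is a nonzero constant times $\det(1+(\kappa_i+\lambda)\mathsf M)$. When $\kappa_i+\lambda$ is small, this has no zero on the sphere. Hence the multiplicity is two, and the determinant is constant on the sphere for every $\lambda$. So all the $\kappa_k$ are constant along $E_i$, for every $i$, and $F$ has constant principal curvatures.

By the results just quoted, $q$ is, up to a linear function, a root of the extension of the invariant polynomial $\prod_{p'\in L\cap\mathfrak t}(z-\langle p',\xi\rangle)$.
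\end{proof}

\section{Rigidity of simply connected exact manifolds}\label{s5}

In this section $M$ is closed, simply connected and exact, and $d\ge2$. Then $M$ has conjugate points, since otherwise it would be diffeomorphic to $\bR^d$.

\subsection{A distinguished first integral}

Let $I$ be given by Proposition \ref{double}. Apply Proposition \ref{reflect} in each fibre, with $x$ as a parameter. We obtain a function $I^0$ on an open subset of $TM$ with
\[
|VI^0|=f(x)>0 .
\]
From now on the symbols $p=VI^0$, $B$, $F_x$, $N_p$ and $K_n$ refer to $I^0$, and $X_0=X_{I^0}$.

\begin{proposition}\label{I0}
The function $I^0$ is admissible. Every analytic admissible function $I$ on a part of its domain satisfies
\begin{equation}\label{two}
X_0I=0,\qquad\Hess I\,(p,n)=0\quad\text{for all }n\in N_p .
\end{equation}
\end{proposition}
\begin{proof}
Let $I$ first be the function from which $I^0$ was built. On the $3$-spaces of Proposition \ref{reflect}(c), write $\xi=c+\rho\omega$ with $\omega$ a unit vector in $\Pi$ and $I^0=f\rho$. In these variables $I$ is the sum of $f\rho$ and an affine function of $\xi$. It therefore extends analytically to all $(\omega,\rho)\in S^2\times\bR$. The points $(\omega,\rho)$ and $(-\omega,-\rho)$ represent the same $\xi$, so $I-2I^0$ is an analytic continuation of $I$. It is admissible, and hence so is $I^0$.

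By Lemma \ref{flatlimit} and Proposition \ref{algebraic}, $I^0$ has a minimal polynomial in each fibre,
\[
(I^0)^k+P_1(I^0)^{k-1}+\dots+P_k=0,
\]
where $P_i$ is a homogeneous polynomial of degree $i$ in $\xi$. By Baire's theorem we may pass to an open set of $x$ on which $k$ is constant and the $P_i$ are analytic in $x$. Applying $X$ and using minimality gives $XP_i=0$. Thus the $P_i$ are Killing tensors.

Killing tensors of a given degree correspond to the parallel sections of a connection constructed from the metric \cite{MSS}. Since $M$ is analytic and simply connected, the $P_i$ extend to all of $TM$. For any admissible $I$, Proposition \ref{adm}(b) now gives $X_IP_i=0$. Hence $X_II^0=0$, which is the first identity in \eqref{two}.

For the second, fix $x$. The function $I^0+\epsilon I$ is admissible, hence flat-exact. Apply Lemma \ref{blowup} to $y_\epsilon=p+\epsilon(\tau n+VI)$. It shows that $(I|_{N_p},\det K)$ is flat-exact on $N_p$. We conclude by Lemma \ref{linear} below.
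\end{proof}

\begin{lemma}\label{linear}
If $(\tilde q,\det K)$ is flat-exact on an open subset of $N_p$, then $\Hess\tilde q\cdot p=0$.
\end{lemma}
\begin{proof}
By Proposition \ref{reflect}(b), $\langle p,n\rangle^2$ divides $\det K_n$. By Lemma \ref{dupin}(c), the function $\langle p,\cdot\rangle$ is constant on the leaves of every nonzero eigenvalue of $\Hess\tilde q$. So $p$ is orthogonal to the image of $\Hess\tilde q$.
\end{proof}

We continue $I^0$ along the normal spaces $N_p$. Its domain then contains the points $\xi=p$, because $K_p=1$. The identities \eqref{two} hold on the larger domain by the same proof.

\subsection{The horizontal derivative}

Let $Z=p^iV_i$, and recall that $Bp=0$. Applying $V_i$ to $XI^0=0$, and $D_j$ to $|p|^2=f^2$, gives
\begin{equation}\label{id1}
Xp=-DI^0,\qquad Z(DI^0)=f\nabla f .
\end{equation}
Applying $Z$ to $XI^0=0$ gives $\langle p,DI^0\rangle+f\langle\xi,\nabla f\rangle=0$. Applying $Z$, and then separately $V$, to this last identity gives
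\begin{equation}\label{id2}
\langle p,\nabla f\rangle=0,\qquad X_0p=-f\nabla f-2B\,DI^0 .
\end{equation}
Note also that $D_jI^0=\langle\xi,D_jp\rangle$. The normal component of $D_jp$ is the normal velocity of the family $F_x$, which depends only on $(x,p)$. So $DI^0$ is linear in $\xi\in N_p$.

\begin{proposition}\label{normal}
We have $DI^0\in N_p$ and $X_0p=-f\nabla f$.
\end{proposition}
\begin{proof}
Use normal coordinates centred at a point $x_0$, and describe $F_x$ by equations $\Xi(x,p)=0$. Choose $\Xi(0,\cdot)$ to be the normal part of tubular coordinates around $F_{x_0}$, in an orthonormal frame. The trajectories of $X_0$ satisfy
\[
\dot x=p,\qquad\xi=\lambda\,\Xi_p,\qquad\dot\xi=\lambda\,\Xi_x ,
\]
and at $x=0$ the multiplier $\lambda$ is identified with $n=\xi$. Consider trajectories starting at $x=0$ with a given $p$, and put
\[
\mathcal Q(w)=\Xi_{pp}(w,w)+2\,\Xi_{xp}(p,w)-2\,\Xi_xw+\Xi_{xx}(p,p).
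\]
Differentiate $\xi=\lambda\,\Xi_p$ along the trajectory and pair the result with $T_pF_{x_0}$. This shows that $\dot p=\dot p(n)$ is the critical point of $\langle n,\mathcal Q\rangle$ on the affine space $\{w:\Xi_pw+\Xi_xp=0\}$. Hence $\mathcal Q(\dot p(n))$ is the gradient on $N_p$ of the critical value. Since $\langle n,\Xi_{pp}\rangle=K_n$ on $T_pF_{x_0}$, we have
\begin{equation}\label{qtilde}
\dot p(n)=\dot p(p)-K_n^{-1}\gamma_n,\qquad
\tilde q(n):=-\tfrac1{24}\langle n,\mathcal Q(\dot p(n))\rangle
=\tfrac1{24}\langle K_n^{-1}\gamma_n,\gamma_n\rangle+\ell(n),
\end{equation}
where $\gamma_n\in T_pF_{x_0}$ and $\ell(n)$ are linear in $n$, and $\gamma_p=0$.

Let $y$ be the position at time $a$. Expanding about time $a/2$ gives
\[
\frac y2=x(a/2)+\frac{a^2}{8}\dot p+O(a^3),\qquad
\frac ya=p(a/2)+\frac{a^2}{24}\ddot p+O(a^3).
\]
Differentiate $\Xi(x,p)=0$ twice along the trajectory to eliminate $\Xi_p\ddot p$. The result is
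\[
\Xi(y/2,y/a)=-\frac{a^2}{24}\,\mathcal Q(\dot p)+O(a^3).
\]
The map $\exp(aX_0+a^3\tau X)$ is exact, and its endpoint differs from $y$ by $a^3\tau n+O(a^4)$. For this endpoint, therefore,
\[
\Xi(y/2,y/a)=a^2\big(\tau n+\nabla\tilde q(n)\big)+O(a^3).
\]
Apply Lemma \ref{blowup} in the rescaled variable $w=y/a$, with $\Xi(aw/2,w)$ as the normal coordinate. It shows that $(\tilde q,\det K)$ is flat-exact. By Lemma \ref{linear}, $\tilde q(n+sp)$ is affine in $s$. By \eqref{qtilde}, the same is true of $\langle(K_n+s)^{-1}\gamma_n,\gamma_n\rangle$. This function equals $|\gamma_n|^2/s+O(s^{-2})$ for large $s$, so $\gamma_n=0$.

Thus $X_0p=\dot p$ does not depend on $n\in N_p$. By \eqref{id2}, neither does $B\,DI^0$. At $n=p$ we have $DI^0=f\nabla f$ by \eqref{id1}, and $B\nabla f=V\langle p,\nabla f\rangle=0$. Hence $B\,DI^0=0$, and both assertions follow.
\end{proof}

\begin{proposition}\label{constant}
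The function $f$ is locally constant.
\end{proposition}
\begin{proof}
Equation \eqref{id1} and Proposition \ref{normal} give
\[
[Z,X]=X_0+2\langle DI^0,V\rangle,\qquad[Z,X_0]=0 .
\]
Let $I$ be analytic and admissible, and put $\mu=ZI$. By \eqref{two}, $\mu$ is constant along $N_p$, and $X_0\mu=ZX_0I=0$. Since $p$ and $DI^0$ lie in $N_p$, it follows that $ZX\mu=0$. Applying $Z$ to $XI=0$ gives
\[
X\mu+2\langle DI^0,VI\rangle=0 .
\]
Applying $Z$ once more, and using \eqref{id1} and \eqref{two}, gives $f\langle\nabla f,VI\rangle=0$.

By Lemma \ref{transfer}, formal admissible functions also satisfy $\langle\nabla f,VI\rangle=0$. Proposition \ref{recurrent} then shows that $\langle\nabla f,\xi\rangle=0$ on a dense set.
\end{proof}

We rescale $I^0$ so that $f=1$.

\begin{proposition}\label{parallel}
We have $DI^0=0$.
\end{proposition}
\begin{proof}
By Proposition \ref{normal}, $DI^0=\Lambda\xi$ for an endomorphism $\Lambda=\Lambda(x,p)$ of $N_p$. It is skew because $\langle\xi,DI^0\rangle=XI^0=0$, and $\Lambda p=0$ by \eqref{id1}. Put $w=\xi-p\in N_p$ and $Y=X-X_0$. Then
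\[
H-I^0=\tfrac12|w|^2-\tfrac12,\qquad Yw=2\Lambda w .
\]
So $Y$ vanishes at $z_0=(x,p)$. Let $w_a$ be the components of the differential of $w$ at $z_0$, in an orthonormal basis of $N_p$. The linear part of $Y$ has Hamiltonian $\frac12\sum_aw_a^2$, and the Poisson brackets of the $w_a$ are $\pm2\Lambda_{ab}$.

Split $w=w'+w''$ along $\operatorname{im}\Lambda\oplus\ker\Lambda$. The Hamiltonian $\frac12|w'|^2$ is positive definite on a symplectic subspace and zero on its symplectic complement, so its linear vector field is semisimple. The vector field of $\frac12|w''|^2$ has square zero, and the two commute. They are therefore the semisimple and nilpotent parts of the linearization of $Y$.

Apply Lemma \ref{jordan} to the flow of $(Y,1)$, and subtract the resulting admissible pair from $(Y,1)$. We obtain a formal admissible function $I$ at $z_0$ with quadratic part $\frac12|w'|^2$. By Lemma \ref{transfer}, it satisfies the second identity in \eqref{two}. Together with Euler's identity $\Hess I(\xi,\cdot)=0$, this gives $\Hess I(w,w)=0$. Restrict to $\xi=p+\epsilon n$ with $n\in N_p$, and take the coefficient of $\epsilon^2$. It shows that the component of $n$ in $\operatorname{im}\Lambda$ vanishes. Hence $\Lambda=0$.
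\end{proof}

\subsection{The classification}

\begin{theorem}\label{main}
Let $(M,\g)$ be a closed connected smooth Riemannian manifold with finite fundamental group. Then $M$ is exact if and only if its universal cover is isometric to a compact Lie group with a bi-invariant metric. In this case $W$ is the constant $R/6$.
\end{theorem}
\begin{proof}
Exactness is a local property. By de Rham's theorem and Proposition \ref{basic}(b), we may assume that $M$ is simply connected and irreducible. By Proposition \ref{basic}(a) and (c), it remains to show that $M$ is symmetric if it is exact.

Suppose that it is not. By the Berger--Simons theorem \cite{Sim}, the holonomy group of an irreducible manifold that is not locally symmetric acts transitively on the unit sphere. By Proposition \ref{parallel}, $I^0$ is annihilated by all iterated commutators of the $D_i$. Since the metric is analytic, $I^0(x,\cdot)$ is then annihilated by the holonomy algebra. Transitivity gives $I^0=\pm|\xi|$, whose Hessian has a nonzero eigenvalue of multiplicity $d-1$. By Proposition \ref{reflect}(b) and Lemma \ref{dupin}(c), $d-1=2$. By Proposition \ref{basic}(a), $M$ has constant curvature, a contradiction.
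\end{proof}

Recall that the heat kernel of $-\Delta+W$ has the small time expansion
\[
(4\pi t)^{-d/2}e^{-\operatorname{dist}(x,y)^2/4t}\,\big(u+tu_1+t^2u_2+\cdots\big)
\]
near the diagonal.

\begin{corollary}\label{cor}
Let $M$ be closed and connected, with finite fundamental group or with $\Ric\ge0$. The following are equivalent.
\begin{itemize}
\item[(a)] $M$ is exact.
\item[(b)] For some smooth $W$, the coefficient $u_1$ vanishes near the diagonal.
\item[(c)] For some smooth $W$, all the coefficients $u_k$ with $k\geq1$ vanish near the diagonal.
\item[(d)] The universal cover of $M$ is isometric to $\bR^k\times G$, where $k\geq0$ and $G$ is a compact Lie group with a bi-invariant metric.
\end{itemize}
\end{corollary}
\begin{proof}
The transport equations determine $u_{k+1}$ by an invertible integration of $(\Delta_y-W)u_k$ along geodesics, with $u_0=u$. So (a), (b) and (c) are equivalent. If $\Ric\ge0$, the Cheeger--Gromoll theorem splits the universal cover as $\bR^k\times M_0$, with $M_0$ closed and simply connected. Apply Proposition \ref{basic}(b) and Theorem \ref{main}.
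\end{proof}

\section{Conclusions}

Among closed manifolds with finite fundamental group or nonnegative Ricci curvature, the semiclassical kernel solves the Schr\"odinger equation only on the manifolds that are locally compact Lie groups with bi-invariant metrics. No choice of the curvature correction enlarges this class. The setting of \cite{DMM} is thus singled out by an intrinsic property of the path integral. The theorem concerns exactness of a single time step, and makes no assertion about the convergence of the Feynman map on other manifolds.

The hypothesis on $M$ cannot simply be dropped, since closed hyperbolic $3$-manifolds are exact. We expect every closed exact manifold to be locally a product of a flat space, a compact group and the noncompact dual of a compact group, but we do not prove this. The argument above uses simple connectivity to produce conjugate points, to extend the Killing tensors in Proposition \ref{I0}, and to split $M$ into compact irreducible factors.

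\appendix
\section{Proof of some propositions}\label{app}

\noindent\textbf{Proof of Proposition \ref{basic}.}
(a) Fix $y$ and put $x=\exp_yv$. The covariant Taylor expansion of the Van Vleck determinant \cite{DF} gives
\[
\frac{\Delta_yu}{u}=\frac R6+\frac1{120}\,E_{ij}v^iv^j+O(|v|^3),
\]
where
\[
E_{ij}=3\Delta R_{ij}-\nabla_i\nabla_jR+2R_{iabc}R_j{}^{abc}+2R^{ab}R_{iajb}-4R_{ia}R^a{}_j .
\]
So \eqref{exact} implies $W=R/6$ and $E_{ij}=0$. In harmonic coordinates, $E_{ij}=0$ is an analytic system of order four for the metric. Its principal symbol is proportional to
\[
h_{ij}\mapsto3|\xi|^4h_{ij}-|\xi|^2\xi_i\xi_j\operatorname{tr}h ,
\]
which is invertible, as one sees by taking the trace. Smooth solutions of analytic elliptic systems are analytic \cite{Mor}. The exactness of $\phi_t$ is then an analytic identity in $(t,x,\xi)$, and so it holds everywhere.

The trace of $E_{ij}=0$ is $\Delta R+|\mathrm{Riem}|^2-|\Ric|^2=0$. If $d=3$, then $|\mathrm{Riem}|^2-|\Ric|^2=3|\Ric-\frac R3\g|^2$. Integrating over $M$ shows that $\g$ is Einstein, and hence has constant curvature.

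(b) On a product, $\Delta_yu/u$ is the sum of the corresponding functions of the factors. It is independent of $x$ if and only if both summands are.

(c) Let $\mathfrak a$ be a maximal flat, with positive restricted roots $\lambda$ of multiplicities $m_\lambda$. Put
\[
\delta=\prod_\lambda(\sin\lambda)^{m_\lambda/2},\qquad\varpi=\prod_\lambda\lambda^{m_\lambda/2}.
\]
Then $u=\varpi/\delta$, and the radial part of the Laplacian gives
\[
\frac{\Delta u}{u}=\frac{\Delta_{\mathfrak a}\varpi}{\varpi}-\frac{\Delta_{\mathfrak a}\delta}{\delta}.
\]
The first term on the right is rational and homogeneous of degree $-2$. The second is meromorphic and periodic. If their difference is constant, the first is periodic, hence zero, and so the second has no poles. Along a wall of total multiplicity $m$, the double pole of the second term has a coefficient proportional to $m(m-2)$. Thus every wall has total multiplicity two.

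If both $\lambda$ and $2\lambda$ were roots, there would be walls of multiplicities $m_{2\lambda}$ and $m_\lambda+m_{2\lambda}$. So the root system is reduced and all $m_\lambda$ equal $2$. This characterizes group manifolds \cite[Ch.~VI]{Loos}. Conversely, for a group $\varpi$ is harmonic, and $\delta$ is an eigenfunction of $\Delta_{\mathfrak a}$ by Weyl's denominator formula. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Lemma \ref{transfer}.}
Let $k$ be the fraction field of the ring of analytic functions on $U$. The differential polynomials over $k$ that annihilate $\hat I$ form a prime differential ideal $\mathfrak p$. Let $\mathbf A$ be a characteristic set of $\mathfrak p$ for an orderly ranking, and let $S$ be the product of its initials and separants. Then $S(\hat I)\ne0$, and each $P\in\mathfrak p$ satisfies $S^eP\in[\mathbf A]$ for some $e$. Replacing $G$ by its remainder modulo $\mathbf A$, we may assume that $G$ is reduced.

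We use Riquier's existence theorem, as applied to characteristic sets by Ritt \cite[Ch.~VIII--IX]{Ritt}. Take a generic point of $U$, together with values of the finitely many derivatives occurring in $\mathbf A$ and $G$, such that $\mathbf A=0$ and $SG\ne0$. The theorem gives a convergent solution of $\mathbf A=0$ with these values. The solution is real when the data are real.

It remains to find real data. Regard those finitely many derivatives as independent unknown functions. The derivatives of $\hat I$ form a real formal solution of the analytic equations $\mathbf A=0$. By Artin's theorem \cite{Art}, a formal solution of analytic equations can be approximated to any order by convergent real solutions. For a sufficiently good approximation, $SG$ is not identically zero. Its values at a generic nearby point are the required data. The resulting function $I$ has $S(I)G(I)\ne0$, and is therefore annihilated by all of $\mathfrak p$. \hfill$\Box$

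\end{document}
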